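\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{The other conformally invariant measures\\ on self-avoiding loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Werner proved that, up to a constant, only one measure on simple loops satisfies conformal restriction and gives finite positive mass to the macroscopic loops in a disc. We show that uniqueness fails among $\sigma$-finite measures: for every simple loop $\Gamma$, a continuum of mutually singular $\sigma$-finite conformal restriction measures is carried by the smooth copies of $\Gamma$. Such measures exist on loops that are arbitrarily close to being analytic, but never on analytic loops. They have analogues for every real central charge. On the other hand, a conformal restriction measure that is finite on a single non-empty open set of the uniform topology is a multiple of Werner's measure.
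\end{abstract}

\section{Introduction}

The purpose of this paper is to find out how much conformal restriction says by itself about a measure on self-avoiding loops. A loop is here a Jordan curve in $\C$. The distance $d$ between two loops is the infimum of the uniform distances between their parametrizations, and measures are Borel measures. A measure $\mu$ on loops satisfies \emph{conformal restriction} if every conformal map $\Phi:D\to D'$ between planar domains sends $\mu1_{\gamma\subset D}$ to $\mu1_{\gamma\subset D'}$.

Werner \cite[Theorem 1]{W} proved that the measure $\W$ on outer boundaries of Brownian loops has this property. He also proved that its positive multiples are the only \emph{non-trivial} such measures. Non-trivial means that, for some disc and some $\delta>0$, the loops of diameter at least $\delta$ in this disc have finite positive mass. Since conformal restriction measures are infinite anyway, one would like to assume only that $\mu$ is $\sigma$-finite, as in the uniqueness theorem for Haar measure. Our main result shows that this stronger statement is false.

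A \emph{smooth copy} of a loop $\Gamma$ is its image under a $C^\infty$ diffeomorphism defined in a neighbourhood of $\Gamma$.

\begin{theorem}\label{T1}
For every loop $\Gamma$, there is a continuum of mutually singular, non-zero, $\sigma$-finite measures that satisfy conformal restriction and are carried by smooth copies of $\Gamma$.
\end{theorem}

In particular, some of these measures live on smooth loops. We can say exactly how regular such loops can be. A parametrization by the unit circle is \emph{regular} if it is injective and smooth with non-vanishing derivative. A loop is analytic if it has a regular parametrization whose Fourier coefficients decay exponentially.

\begin{theorem}\label{T2}
For every sequence $w_n=o(n)$, there is a non-zero $\sigma$-finite conformal restriction measure carried by loops that have a regular parametrization with Fourier coefficients $O(e^{-w_{|n|}})$. The analytic loops have mass zero for every $\sigma$-finite conformal restriction measure.
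\end{theorem}

Some finiteness is therefore needed to single out $\W$. It turns out that very little is enough.

\begin{theorem}\label{T3}
A conformal restriction measure is either a finite multiple of $\W$, or it gives infinite mass to every non-empty open set of loops.
\end{theorem}

Let us mention some consequences.
\begin{itemize}
\item Conformal restriction does not force the dimension $4/3$. There are non-zero $\sigma$-finite conformal restriction measures on loops of any given Hausdorff dimension in $[1,2]$, and on loops of positive area.
\item Each of these measures defines a consistent family of measures on all Riemann surfaces. Theorem \ref{T3} gives the corresponding uniqueness statement for such families.
\item There are $\sigma$-finite measures on smooth loops with the restriction covariance of central charge $c$, for every real $c$, including $c>1$ (Corollary \ref{Cc}).
\end{itemize}

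Section \ref{s2} describes earlier work and the ideas of the proofs. Section \ref{s3} contains the construction and proves Theorems \ref{T1} and \ref{T2}; it uses only classical analysis. Theorem \ref{T3} is proved independently in Section \ref{s4}. The last section deals with surfaces and central charges.

\section{Background and main ideas}\label{s2}

{\bf Earlier results.}
Other proofs of Werner's uniqueness theorem were given by Bauer \cite{Ba} and by Chavez and Pickrell \cite{CP}. Kontsevich and Suhov \cite{KS} conjectured that the theorem extends to locally finite measures of any central charge $c\le1$, Werner's case being $c=0$. Existence was obtained in \cite{BD,KW} for some values of $c$, and by Zhan \cite{Z} for all $c\le1$. Uniqueness was proved by Baverez and Jego \cite{BJ}, and again for $0<c\le1$ by Cai and Gao \cite{CG}. The measures in all these works are SLE loop measures. Benoist \cite{Be} posed the classification problem for $\sigma$-finite families. Theorem \ref{T1} shows that its uniqueness step needs a further hypothesis, even for exact restriction.

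\medbreak
{\bf Finiteness assumptions.}
Local finiteness refers to the Hausdorff topology in \cite{BJ}, while \cite{KS} uses as neighbourhoods the sets of loops that wind around an annulus. Both kinds of sets are open for $d$. A small ball for $d$ contains no set of either kind, because it excludes the loops that double back over a macroscopic distance. The finiteness hypothesis in Theorem \ref{T3} is thus weaker than the earlier ones, and it does not control the probabilities or moments that their proofs compute. Note however that Theorem \ref{T3} concerns only $c=0$. It also uses restriction in multiply connected domains, as in the statement of \cite[Theorem 1]{W}, whereas the uniqueness proofs of \cite{W,BJ} need only simply connected ones.

\medbreak
{\bf The construction.}
An infinite product of uniform measures on intervals extends to a $\sigma$-finite measure that is invariant under many translations; see Yamasaki \cite{Y}. We build a non-linear version of this measure. The starting point is that $|b|^{-4}d^2a\,d^2b$ is invariant under $(a,b)\mapsto(\Phi(a),\Phi'(a)b)$ for every conformal $\Phi$. We describe an embedding of $\Gamma$ by its values and derivatives at more and more points, and confine each new block of data to a very small set. A quadratically convergent scheme, of the kind introduced by Kolmogorov, shows that conformal maps almost preserve these sets.

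\medbreak
{\bf The uniqueness proof.}
We show that, given an arc of the loop, the rest is a chordal SLE$_{8/3}$. For $\W$ itself, this is a form of the Markov property in \cite{Z}. We use infinitesimal conformal restriction, as in \cite{CP,BJ,GQW}, along vector fields that depend on the arc. Their divergence contains the coefficient $26/12$ of the ghost anomaly, which Baverez and Jego \cite{BJ2} met in a related computation for conformal welding. Liouville's theorem then reduces the problem to the chordal restriction theorem of Lawler, Schramm and Werner \cite{LSW}.

\section{The $\sigma$-finite case: Construction}\label{s3}

We call a loop $\Gamma$ \emph{rigid} if the identity is the only conformal map, defined in a connected neighbourhood of $\Gamma$, that sends $\Gamma$ onto itself. Throughout this section,
$$\eps_k=\exp(-(3/2)^k),\qquad N_k=10^k .$$

\begin{proposition}\label{P1}
Let $\Gamma$ be rigid, and let $r_k>0$ tend to $0$. There are mutually singular, non-zero, $\sigma$-finite conformal restriction measures $\mu_\lambda$, $0<\lambda\le1$, carried by loops $\Phi(h(\Gamma))$ of the following form. The map $\Phi$ is conformal near $h(\Gamma)$, the map $h$ is a $C^\infty$ diffeomorphism of $\C$, and $h=\id+\sum_kq_k$ on $\Gamma$. Each $q_k$ is holomorphic near $\Gamma$; for large $k$, it is holomorphic and bounded by $2\eps_k$ on the $r_k$-neighbourhood of $\Gamma$.
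\end{proposition}

We may assume that $\Gamma$ surrounds $0$. We write $a_k\lesssim b_k$ if $a_k\le e^{Ck^2}b_k$, where $C$ depends only on $\Gamma$ unless we say otherwise. For large $k$, the factor $e^{Ck^2}$ is smaller than any given negative power of $\eps_k$.

\subsection{Interpolation on a loop}

Let $G$ be Green's function with pole at $\infty$ outside $\Gamma$, Green's function with pole at $0$ inside $\Gamma$, and $0$ on $\Gamma$. For $0<\delta\le1$, put $\Gamma_\delta=\{G<\delta\}$, and put $\Gamma_0=\Gamma$. Let $\|\cdot\|_\delta$ be the supremum norm on $\Gamma_\delta$. By Beurling's estimate, $G$ is $1/2$-H\"older near $\overline{\Gamma_1}$. Hence, for $\delta'<\delta$,
\begin{equation}\label{cauchy}
\dist(\Gamma_{\delta'},\C\setminus\Gamma_\delta)\ge c(\delta-\delta')^2,
\qquad \|f'\|_{\delta'}\le C(\delta-\delta')^{-2}\|f\|_\delta
\end{equation}
when $f$ is holomorphic on $\Gamma_\delta$. Let $\mathcal P_n$ be the span of the $z^j$, $|j|\le n$. The maximum principle for $\log|P|-nG$ gives
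\begin{equation}\label{BW}
\|P\|_\delta\le e^{n(\delta-\delta')}\|P\|_{\delta'}\qquad(P\in\mathcal P_n).
\end{equation}
Conversely, for $f$ holomorphic on $\Gamma_\delta$, there is $P\in\mathcal P_n$ such that
\begin{equation}\label{faber}
\|f-P\|_{\delta'}\le Cn^Ce^{-n(\delta-\delta')}\|f\|_\delta
\quad\hbox{for all }0\le\delta'\le\delta-2/n .
\end{equation}
To see this, split $f$ into its Cauchy integrals over an outer and an inner level line of $G$, and expand the first one in the Faber polynomials of $\Gamma$. Its $j$-th coefficient is at most $e^{-j\delta}\|f\|_\delta$. The $j$-th Faber polynomial is at most $Cn^Ce^{j(\delta'+1/n)}$ on $\Gamma_{\delta'}$, by (\ref{cauchy}) and Cauchy's formula on the level line $\delta'+1/n$, which has length $O(n)$. Sum over $j>n$, and treat the inner part in the same way after the inversion $z\mapsto1/z$.

The \emph{jet} of $f$ at $z$ is $(f(z),f'(z))$. Let $\mathcal H_k$ be the span of the $z^j$, $-2N_k\le j\le2N_k+1$. Given jets at $2N_k+1$ points of $\Gamma$ are those of a unique element of $\mathcal H_k$.

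\begin{lemma}\label{Lint}
There are sets $Z_1\subset Z_2\subset\cdots\subset\Gamma$ with $\#Z_k=2N_k+1$ and the following property. If $I_kf\in\mathcal H_k$ has the same jets as $f$ on $Z_k$, then
$$\|f-I_kf\|_{\delta'}\lesssim e^{-2N_k(\delta-\delta')}\|f\|_\delta$$
whenever $f$ is holomorphic on $\Gamma_\delta$ and $\delta-\delta'\ge2/N_k$.
\end{lemma}

\noindent{\bf Proof.}
Start with $Z_0=\emptyset$ and $L_0=0$. The elements of $\mathcal P_{N_k}$ that vanish on $Z_{k-1}$ form a space of dimension $m=2N_k+1-\#Z_{k-1}$. Define $Z_k$ by adding $m$ points of $\Gamma$ that maximize the modulus of the evaluation determinant of this space. By Cramer's rule, the operator $F_k$ of interpolation in this space at these points has norm at most $m$ for $\|\cdot\|_0$. Lagrange interpolation in $\mathcal P_{N_k}$ on $Z_k$ is $L_k=L_{k-1}+F_k(1-L_{k-1})$, so $\|L_k\|\lesssim1$. By (\ref{cauchy}) and (\ref{BW}), its cardinal functions $\ell_z$ satisfy $\|\ell_z\|_0+\|\ell_z'\|_0\lesssim1$. Hermite's formula
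$$I_kf=\sum_{z\in Z_k}\big[f(z)+(f'(z)-2\ell_z'(z)f(z))(\cdot-z)\big]\ell_z^2$$
then gives $\|I_kf\|_0\lesssim\|f\|_{1/N_k}$.

Take $P$ as in (\ref{faber}) with $n=2N_k$. Then $f-I_kf=(f-P)-I_k(f-P)$, and (\ref{BW}) gives
$$\|I_k(f-P)\|_{\delta'}\lesssim e^{2N_k\delta'}\|f-P\|_{1/N_k}\lesssim e^{-2N_k(\delta-\delta')}\|f\|_\delta .$$
The lemma follows. \qed

\subsection{Finite measures on embeddings}

Fix a sequence $\delta_k\downarrow0$ with $\delta_0\le1$ and $\delta_{k-1}-\delta_k\ge4^{-k}$. Such a sequence can tend to $0$ as slowly as we wish; we shall use this freedom at the end. Write $|f|_k=\|f\|_{\delta_k}$ and $\delta_k^+=\delta_k+2/N_k$.

Let $k_1$ be a large integer. Put $V_{k_1}=\mathcal H_{k_1}$, and for $k>k_1$ let $V_k$ consist of the elements of $\mathcal H_k$ with zero jets on $Z_{k-1}$. Given $\xi_k\in V_k$ with $|\xi_k|_k\le\eps_k$ for all $k\ge k_1$, define
\begin{equation}\label{rec}
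p_{k_1-1}=\id,\qquad p_k=p_{k-1}+q_k,\qquad q_k=p_{k-1}'\,\xi_k .
\end{equation}
By (\ref{BW}), $\|\xi_k\|_{\delta_k^+}\le C\eps_k$. If $k_1$ is large enough, (\ref{cauchy}) and induction show that
$$|p_k'-1|_k\le1/2,\qquad|q_k|_k\le2\eps_k,\qquad|q_k^{(m)}|_k\lesssim\eps_k,$$
with a constant depending on $m$ in the last bound.

Choose smooth cut-offs $\theta_k$, equal to $1$ on $\Gamma_{\delta_k/2}$ and supported in $\Gamma_{\delta_k}$, with $m$-th derivatives $O(\delta_k^{-2m})$. The maps $h_k=\id+\sum_{j\le k}\theta_jq_j$ converge in $C^\infty$ to a map $h$. For $k_1$ large, all of them, and $h$ too, are $2$-bi-Lipschitz diffeomorphisms of $\C$. Moreover
\begin{equation}\label{hk}
h_k=p_k\hbox{ on }\Gamma_{\delta_k/2},\qquad\sup_\C|h-h_k|\le\eps_k .
\end{equation}

On $\Gamma$, the map $h$ has the complex derivative $h'=\lim p_k'$, which is determined by $h|_\Gamma$. Let $\pi_kh$ be the collection of its jets on $Z_k$. Then $\pi_kh=\pi_kp_k$, and $\pi_kh$ determines $\xi_{k_1},\dots,\xi_k$ successively. For $0<\lambda\le1$, let $X_\lambda\subset C(\Gamma)$ be the set of all $h|_\Gamma$ for which $|\xi_k|_k\le\lambda\eps_k$ for every $k$. It is homeomorphic to a product of balls, hence compact.

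\begin{lemma}\label{LQ}
There is a finite measure $Q_\lambda$ on $X_\lambda$, equivalent to the product of the uniform probability measures on these balls, with the following property. Let $\Phi$ be injective and holomorphic on an open set $D$, and let $E\subset X_\lambda$ be a Borel set of maps with values in $D$. If $\Phi\circ E\subset X_\lambda$, then $Q_\lambda(\Phi\circ E)=Q_\lambda(E)$.
\end{lemma}

\noindent{\bf Proof.}
Let $\Lambda_k$ be the product over $Z_k$ of the measures $|b|^{-4}d^2a\,d^2b$ on jets $(a,b)$. It is preserved by $\Phi$. Use as coordinates on $V_j$ the jets at the nodes that are new at step $j$, all nodes being new at step $k_1$. At such a node, (\ref{rec}) shows that the jet of $p_j$ is an affine function of the jet of $\xi_j$, with complex determinant $(p'_{j-1})^2$. In the coordinates $(\xi_{k_1},\dots,\xi_k)$, the measure $\Lambda_k$ therefore has density $\prod_{j\le k}\rho_j$, where $\rho_j$ is the product of $|p'_{j-1}/p_j'|^4$ over the new nodes. Since $|\log\rho_j|\lesssim\eps_j$, the product $\rho=\prod_j\rho_j$ converges uniformly to a positive limit. Let $Q_\lambda$ have density $\rho$ with respect to the product of the uniform measures.

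Let $v_k$ be the product of the volumes of the balls up to step $k$. For compact $K\subset X_\lambda$, the sets $\pi_k^{-1}\pi_kK$ decrease to $K$. Hence
$$Q_\lambda(K)=\lim_k\Lambda_k(\pi_kK)/v_k .$$
The right-hand side is the same for $K$ and $\Phi\circ K$. Inner regularity gives the lemma. \qed

\medbreak
Let $X_\lambda^\circ$ be the set of $h\in X_\lambda$ such that $|\xi_k|_k<\lambda\eps_k$ for all $k$, $|\xi_k|_k\le\lambda\eps_k-\eps_k^{11/10}$ for all large $k$, and $|\xi_k|_k/\eps_k\to\lambda$. The dimension of $V_k$ is of order $10^k$, so the Borel--Cantelli lemma shows that $X_\lambda^\circ$ has full $Q_\lambda$-measure. The next lemma is the main step of the construction.

\begin{lemma}\label{Lstab}
(i) Let $h\in X_\lambda^\circ$ and let $D$ be an open neighbourhood of $h(\Gamma)$. Then $\Phi\circ h\in X_\lambda$ for every holomorphic $\Phi$ on $D$ such that $\sup_D|\Phi-\id|$ is small enough.

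(ii) If $h\in X_\lambda^\circ$ and $\Phi\circ h\in X_{\lambda'}^\circ$ for some $\Phi$ holomorphic near $h(\Gamma)$, then $\lambda=\lambda'$.
\end{lemma}

\noindent{\bf Proof.}
Let $\Phi$ be bounded and holomorphic on $D$. Constants may now depend on $h$, on $D$ and on a bound for $|\Phi|$. Since $\delta_k\to0$, the sets $p_k(\Gamma_{\delta_k^+})$ eventually lie in any neighbourhood of $h(\Gamma)$.

Let $k$ be large. Suppose that we have found $\tilde\xi_j\in V_j$ with $|\tilde\xi_j|_j\le\eps_j$ for $j<k$, such that the corresponding $\tilde p_{k-1}$ has the jets of $\Phi\circ h$ on $Z_{k-1}$. The function $F=(\Phi\circ p_k-\tilde p_{k-1})/\tilde p_{k-1}'$ has zero jets on $Z_{k-1}$. Thus $\tilde\xi_k=I_kF$ belongs to $V_k$, and it is the only choice for which $\tilde p_k$ has the jets of $\Phi\circ h$ on $Z_k$.

Put $e_j=\Phi\circ p_j-\tilde p_j$. On $\Gamma_{\delta_k^+}$, Taylor's formula gives
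$$\Phi\circ p_k=\tilde p_{k-1}+e_{k-1}+(\tilde p_{k-1}'+e_{k-1}')\,\xi_k+O(\eps_k^2).$$
In other words $F=\xi_k+f+r$, where
$$f=e_{k-1}/\tilde p_{k-1}',\qquad|f|_{k-1}\le2|e_{k-1}|_{k-1},\qquad
\|r\|_{\delta_k^+}\lesssim\eps_k|e_{k-1}|_{k-1}+\eps_k^2 .$$
We have $\tilde\xi_k-\xi_k=I_k(f+r)$ and $e_k=\tilde p_{k-1}'(1-I_k)(f+r)$. Apply Lemma \ref{Lint} to $f$ and $r$, noting that $\exp(-2N_k4^{-k})\le\eps_k$. We get
\begin{equation}\label{key}
|\tilde\xi_k-\xi_k|_k\lesssim|e_{k-1}|_{k-1}+\eps_k^2,\qquad
|e_k|_k\lesssim\eps_k|e_{k-1}|_{k-1}+\eps_k^2 .
\end{equation}

For (i), fix a large $k_0$. The $\tilde\xi_k$ with $k\le k_0$ depend continuously on finitely many jets. If $\Phi$ is close enough to the identity, we therefore have $|\tilde\xi_k|_k<\lambda\eps_k$ for $k\le k_0$, and $|e_{k_0}|_{k_0}\le\eps_{k_0+1}^{6/5}$. If $k>k_0$ and $|e_{k-1}|_{k-1}\le\eps_k^{6/5}$, then (\ref{key}) gives
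$$|\tilde\xi_k-\xi_k|_k\le\eps_k^{11/10},\qquad|e_k|_k\le\eps_k^{9/5}=\eps_{k+1}^{6/5}.$$
In particular $|\tilde\xi_k|_k\le\lambda\eps_k$, and the induction continues. Since $e_k\to0$, we obtain $\Phi\circ h=\lim\tilde p_k\in X_\lambda$.

In (ii), the $\tilde\xi_k$ are the parameters of $\Phi\circ h$, and $|e_k|_k$ is bounded. Using the second bound in (\ref{key}) twice gives $|e_k|_k\lesssim\eps_k\eps_{k-1}=\eps_{k+1}^{10/9}$. The first bound then gives $|\tilde\xi_k-\xi_k|_k=o(\eps_k)$, so $\lambda=\lambda'$. \qed

\subsection{From embeddings to loops}

\noindent{\bf Proof of Proposition \ref{P1}.}
Enumerate the pairs $(D_j,\Phi_j)$, where $D_j$ is a connected finite union of rational discs and $\Phi_j$ is a rational function with coefficients in $\mathbb Q(i)$ that is conformal on $D_j$. Let $Y_{\lambda,j}$ be the set of maps $\Phi_j\circ h$ with $h\in X_\lambda$ and $h(\Gamma)\subset D_j$. Give it the image of $Q_\lambda$. By Lemma \ref{LQ}, these finite measures agree on the overlaps. They define a non-zero $\sigma$-finite measure $M_\lambda$ on $C(\Gamma)$, carried by the $\sigma$-compact set $Y_\lambda=\bigcup_jY_{\lambda,j}$.

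Suppose that $h\in X_\lambda^\circ$ and that $\Phi$ is conformal near $h(\Gamma)$. By the theorems of Runge and Hurwitz, we can choose $j$ so that $\Phi_j^{-1}\circ\Phi$ is arbitrarily close to the identity on a fixed neighbourhood of $h(\Gamma)$. Lemma \ref{Lstab}(i) then gives $\Phi\circ h\in Y_\lambda$.

Now let $\Phi$ be conformal on $D$, and let $E$ be a Borel set of maps with values in $D$. By the previous paragraph, $E$ is, up to a null set, a countable disjoint union of sets $E_{ij}\subset Y_{\lambda,i}$ with $\Phi\circ E_{ij}\subset Y_{\lambda,j}$. Lemma \ref{LQ}, applied to $\Phi_j^{-1}\circ\Phi\circ\Phi_i$, gives $M_\lambda(\Phi\circ E)\ge M_\lambda(E)$. The same argument for $\Phi^{-1}$ gives equality. Thus $M_\lambda$ is invariant under conformal maps. By Lemma \ref{Lstab}(ii), the $M_\lambda$ are mutually singular.

Let $\mu_\lambda$ be the image of $M_\lambda$ under $h\mapsto h(\Gamma)$. It satisfies conformal restriction. It remains to choose $(\delta_k)$ so that this map is injective on $Y_1$. It will then be a Borel isomorphism onto its image, and will preserve $\sigma$-finiteness and singularity.

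Let $\mathcal K_j$ be the set of conformal maps $g$ on the $(1/j)$-neighbourhood of $\Gamma$ with $|g|\le j$ and $\sup_\Gamma|g-\id|\ge1/j$. By Montel's theorem and rigidity, there is $\eta_j\in(0,1)$ such that the Hausdorff distance between $g(\Gamma)$ and $\Gamma$ is at least $\eta_j$ for all $g\in\mathcal K_j$. Choose an increasing sequence $k(j)$ with $\eps_{k(j)}\le\eta_j/j$. Then choose $(\delta_k)$ so that, for large $j$ and $k$, we have $\delta_{k(j)}\ge j^{-1/4}$ and $\Gamma_{\delta_k}$ contains the $r_k$-neighbourhood of $\Gamma$.

If two different elements of $Y_1$ have the same image, there are $h,\tilde h\in X_1$ and a conformal $\Phi$ such that $\sigma=\tilde h^{-1}\circ\Phi\circ h$ maps $\Gamma$ onto itself and is not the identity on $\Gamma$. Put
$$g_j=\tilde h_{k(j)}^{-1}\circ\Phi\circ h_{k(j)} .$$
For large $j$, these maps are injective and uniformly Lipschitz near $\Gamma$, and (\ref{hk}) gives $|g_j-\sigma|\le C\eta_j/j$ on $\Gamma$. So $g_j$ sends the $(1/j)$-neighbourhood of $\Gamma$ into its $(C/j)$-neighbourhood. By (\ref{cauchy}), both neighbourhoods lie in $\Gamma_{\delta_{k(j)}/2}$, so $g_j$ is holomorphic there. Hence $g_j\in\mathcal K_j$ for large $j$. But $g_j(\Gamma)$ is within $C\eta_j/j$ of $\Gamma$, which is a contradiction. \qed

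\subsection{Rigid loops}

In Theorem \ref{T2}, we may enlarge $w$ and assume that it is concave and increasing, with $\sqrt n\le w_n=o(n)$. The functions on the unit circle with $\sum_n|\hat f(n)|e^{w_{|n|}}<\infty$ then form a Banach algebra $\mathcal A$ of smooth functions. Since $w_n/n\to0$, its characters are the evaluations at points of the circle. The spectrum of $f\in\mathcal A$ is therefore its range.

\begin{lemma}\label{Lrigid}
(i) Every loop has a rigid image under some $C^\infty$ diffeomorphism of $\C$.

(ii) Some rigid loop has a regular parametrization in $\mathcal A$.
\end{lemma}

\noindent{\bf Proof.}
In (i), let $\Gamma$ be the given loop, and let $\mathcal F$ be the space of diffeomorphisms that are the identity outside a fixed large disc, with the $C^\infty$ topology. In (ii), let $\Gamma$ be the unit circle and let $\mathcal F$ be the open set of regular parametrizations in $\mathcal A$. Both are Baire spaces.

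Fix disjoint closed arcs $I,J\subset\Gamma$, a point $a\in J$, a disc $B$ and an integer $n$. Let $2B$ be the concentric open disc of twice the radius. Let $F$ be the set of $f\in\mathcal F$ such that $f(J)\subset\overline B$ and
\begin{equation}\label{sym}
f(I)=g(f(J'))
\end{equation}
for some subarc $J'\ni a$ of $J$ and some conformal $g$ on $2B$ with $|g|\le n$. By Montel's theorem, $F$ is closed. A symmetry of $f(\Gamma)$ other than the identity moves a small arc off itself. So countably many sets $F$ cover all $f$ for which $f(\Gamma)$ is not rigid, and it suffices to show that $F$ has empty interior.

(i) Suppose that $F$ contains a $C^{m-1}$-neighbourhood of $f$, with $m\ge2$. For small $\delta$, choose at least $c/\delta$ points $x_i$ at distance exactly $\delta$ from $f(I)$ and at mutual distance at least $10\delta$. One can take them on parallel lines that cross $f(I)$. Let $z_i\in f(I)$ be nearest to $x_i$. For any subset of the indices, compose $f$ with the diffeomorphism that pushes each corresponding $z_i$ by $\delta^m$ towards $x_i$, using a rescaled bump function in the disc of radius $\delta$ about $z_i$.

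For small $\delta$, the resulting maps are in $F$ and agree with $f$ on $J$. Looking at the distances to the $x_i$, we see that they give at least $2^{c/\delta}$ images of $I$ that are $\delta^m$-separated in Hausdorff distance.

On the other hand, the right-hand sides of (\ref{sym}) can be covered by $\exp(C\log^2(1/\eps))$ Hausdorff balls of radius $\eps$. Indeed, $g$ is described to this precision by $O(\log(1/\eps))$ Taylor coefficients. Also, each of the two halves of $f(J')$ starting at $f(a)$ belongs to a nested family, so the set of squares of an $\eps$-grid that it meets takes $O(\eps^{-2})$ values. Taking $\eps=\delta^m/3$ gives a contradiction.

(ii) If $F$ has an interior point $f$, we may take it to be a trigonometric polynomial. Let $R$ be the Schwarz reflection in the analytic loop $f(\Gamma)$, and let $z_0$ be an interior point of $f(I)$. Take $x\ne z_0$ close to $z_0$ on the normal line, and put $\Phi(z)=z+t/(z-x)$. For $t\ne0$ small enough, depending on $x$, we have $\Phi\circ f\in F$.

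The reflection $\tilde R$ in $\Phi(f(\Gamma))$ satisfies $\tilde R\circ\Phi=\Phi\circ R$. It is therefore defined, with bounded derivative, on a neighbourhood of $\Phi(f(J))$ whose width does not depend on $x$. By Koebe's theorem, the maps $g$ in (\ref{sym}) are uniformly bi-Lipschitz near $\overline B$. Conjugating by $g$, we see that $\tilde R$ extends antiholomorphically to a disc about $z_0$ whose radius does not depend on $x$. But $\Phi\circ R$ is unbounded along the segment from $z_0$ to $R(x)$. This is a contradiction if $x$ is close enough to $z_0$. \qed

\medbreak
\noindent{\bf Proof of Theorem \ref{T1}.}
Apply Proposition \ref{P1} to the loop given by Lemma \ref{Lrigid}(i). \qed

\medbreak
\noindent{\bf Proof of Theorem \ref{T2}.}
Let $f\in\mathcal A$ be a regular parametrization of a rigid loop $\Gamma$. By the holomorphic functional calculus, $\|q\circ f\|_{\mathcal A}\le C(r)\sup|q|$ when $q$ is holomorphic on the $r$-neighbourhood of $\Gamma$. Apply Proposition \ref{P1} with $r_k\to0$ so slowly that $C(r_k)\le k$ for large $k$. Then $h\circ f\in\mathcal A$, and so $\Phi\circ h\circ f\in\mathcal A$. This proves the first statement.

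Suppose now that a conformal restriction measure $\mu$ charges the analytic loops. For some $R>1$, it charges the loops $g(\partial\U)$ with $g$ conformal on $\{R^{-3}<|z|<R^3\}$; here $\U$ is the unit disc. By separability, there is such a map $g_0$ all of whose neighbourhoods give sets of loops of positive mass. Apply $g_0^{-1}$. We find that, for every small $\eps$, the compact set $K$ of loops $g(\partial\U)$, with $g$ holomorphic and $|g-\id|\le\eps$ on $\{R^{-2}<|z|<R^2\}$, has positive mass.

Take distinct points $x_\infty,x_1,x_2,\dots$ of modulus $R$, with $x_j\to x_\infty$. Choose $t_j>0$ so small that, for every set $E$ of positive integers,
$$\Phi_E(z)=z+\sum_{j\in E}t_j(z-x_j)^{-j}$$
is meromorphic off $x_\infty$ and within $\eps$ of the identity on $\{|z|<R^{1/2}\}$. The reflection in the loop $\Phi_E(g(\partial\U))$ is $(\Phi_E\circ g)\circ\iota\circ(\Phi_E\circ g)^{-1}$, where $\iota(z)=1/\bar z$. For small $\eps$, this formula continues it antimeromorphically to $\{R^{-3/2}<|z|<R^{1/4}\}$ minus one point. The set of orders of its poles there is $E$, so the loop determines $E$. The uncountably many sets $\Phi_E(K)$ are thus disjoint, and each has mass $\mu(K)>0$. Hence $\mu$ is not $\sigma$-finite. \qed

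\section{The locally finite case: Uniqueness}\label{s4}

In this section, $\mu$ satisfies conformal restriction and $\mu(O)<\infty$ for some non-empty open set $O$. Loops are oriented counterclockwise. Arcs are simple and oriented, and are compared in the uniform distance modulo increasing reparametrization. A \emph{chord} is a simple curve from $0$ to $\infty$ in the upper half-plane $\HH$. Chords are compared in the spherical Hausdorff distance.

Let $P$ be the law of chordal SLE$_{8/3}$. For a hull $A$ away from $0$ and $\infty$, let $\Phi_A:\HH\setminus A\to\HH$ be the conformal map with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at $\infty$. We use the following results of \cite{LSW}.
\begin{itemize}
\item A random chord avoids every such $A$ with probability $\Phi_A'(0)^\alpha$ if and only if $\alpha=5/8$ and its law is $P$. Conditioned to avoid $A$, it is an SLE$_{8/3}$ in $\HH\setminus A$.
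\item The right boundary of the union of eight independent samples of $P$ is a chord. It has the same law as the right boundary of five independent Brownian excursions from $0$ to $\infty$.
\end{itemize}

\subsection{Marking an arc}

For an arc $\beta$ from $b$ to $a$, let $g_\beta$ map $\hat\C\setminus\beta$ conformally onto the exterior of $\U$, fixing $\infty$. Put $x=g_\beta(a)$ and $x^*=g_\beta(b)$, and let $C(\beta)$ be the logarithm of the capacity of $\beta$. Recall the time-change rule for Loewner chains \cite[Section 4.6]{L}: if a conformal map $\Phi$ sends a growing arc $\beta$ to a growing arc $\tilde\beta$ near the tip, then $dC(\tilde\beta)=|(g_{\tilde\beta}\circ\Phi\circ g_\beta^{-1})'(x)|^2dC(\beta)$.

Parametrize a loop or an arc $\gamma$, and write $C(s,t)=C(\gamma[s,t])$. For $s<s_0<t_0<t$, the rule with $\Phi=\id$ gives continuous functions $j,j^*$ such that
$$d_tC(s,t)=j(s,t)\,d_tC(s_0,t),\qquad d_sC(s,t)=j^*(s,t)\,d_sC(s,t_0).$$
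They take values in $(0,1]$, by monotonicity of harmonic measure. Define a measure on the subarcs $\beta=\gamma[s,t]$ by
$$\tau_\gamma(d\beta)=|x-x^*|^{-4}\,j\,j^*\;|d_sC(s,t_0)|\;d_tC(s_0,t).$$
By the chain rule, it does not depend on $s_0$ and $t_0$. It is not zero, and its restriction to the subarcs of an arc $\gamma'\subset\gamma$ is $\tau_{\gamma'}$. For every subarc $\beta_*$,
\begin{equation}\label{taub}
\tau_\gamma(\beta\supset\beta_*,\ |x-x^*|\ge c)\le c^{-4}(C(\gamma)-C(\beta_*))^2 .
\end{equation}

Complete $\beta$ to a loop by an SLE$_{8/3}$ from $a$ to $b$ in $\hat\C\setminus\beta$. Let $P_\beta$ be the law of this loop, restricted to the event that it is counterclockwise.

\begin{proposition}\label{P2}
The measure $\mu$ is locally finite, and there is a $\sigma$-finite measure $m$ on arcs such that
$$\mu(d\gamma)\,\tau_\gamma(d\beta)=m(d\beta)\,P_\beta(d\gamma).$$
\end{proposition}

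Let us set up the coordinates for the proof. Let $\psi:\HH\to\hat\C\setminus\beta$ be conformal with $\psi(0)=a$ and $\psi(\infty)=b$. Put $\varphi=\psi^{-1}$ and $\omega=\varphi(\infty)$. We identify $\psi$ with the pair $(\beta,r)$, where $r=|\omega|$. It depends continuously on this pair, uniformly on $\overline\HH$ in the spherical metric \cite[Section 2.2]{Po}. The rest of the loop gives a chord $\eta=\varphi(\gamma\setminus\beta)$ with $\omega$ on its right. On the space of these pairs $y=(\psi,\eta)$, define
$$M=\mu(d\gamma)\,\tau_\gamma(d\beta)\,dr/r .$$

A conformal map $\Phi$ near $\gamma$ that preserves its orientation acts by $\Phi y=(\tilde\psi,\sigma(\eta))$. Here $\tilde\psi$ uniformizes the complement of $\Phi(\beta)$, $\sigma=\tilde\psi^{-1}\circ\Phi\circ\psi$, and the scale of $\tilde\psi$ is fixed by $\sigma(\xi)\sim\xi$ at $\infty$. This action commutes with the scaling of $\HH$, so it preserves $dr/r$. If $h$ is the circle map induced by $\Phi$, the time-change rule shows that $\tau$ is multiplied by
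$$\Big(\frac{|h'(x)h'(x^*)|\,|x-x^*|^2}{|h(x)-h(x^*)|^2}\Big)^2=\sigma'(0)^2 .$$
The equality holds because the left-hand side is M\"obius invariant. For $F$ supported on loops in the range of $\Phi$, conformal restriction therefore reads
\begin{equation}\label{cov}
\int F(\Phi y)\,\sigma'(0)^2\,M(dy)=\int F\,dM .
\end{equation}

A \emph{box} is a set $\mathcal U\times\{\eta\subset H\}$ of the following kind. The set $\mathcal U$ is the product of a ball of arcs and an interval of values of $r$. The set $H$ is relatively open in $\overline\HH\cup\{\infty\}$, and consists of a Jordan domain in $\HH$ and two real intervals about $0$ and $\infty$. Finally, there is a closed disc $\Delta\subset\HH\setminus\overline H$ such that, for $\psi\in\mathcal U$, the point $\omega$ lies in the concentric disc of half the radius and $\psi(\HH\setminus\Delta)$ is uniformly bounded.

\begin{lemma}\label{Lbox}
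The measure $\mu$ is locally finite, and every pair $(\psi_0,\eta_0)$ lies in a box of finite $M$-mass.
\end{lemma}

\noindent{\bf Proof.}
The set $O$ contains a ball of radius $3\eps$ about a loop $k(\partial\U)$, with $k$ conformal near $\overline\U$. Write the loop of $(\psi_0,\eta_0)$ as $\gamma_0=\beta_0\cup\beta_0'$. Choose a Riemann map $f$ from its interior onto $\U$ such that $k(f(\beta_0'))$ has diameter less than $\eps$. By Rad\'o's theorem, $f$ is a uniform limit on $\gamma_0$ of Riemann maps of slightly larger Jordan domains. So there is $\Theta$, conformal near $\gamma_0$, such that $d(\Theta(\gamma_0),k(\partial\U))<\eps$ and $\Theta(\beta_0')$ has diameter less than $\eps$.

The set $\Theta^{-1}(O)$ is a neighbourhood of $\gamma_0$ of finite mass. It contains every loop made of an arc close to $\beta_0$ and of an \emph{arbitrary} arc in a small neighbourhood of $\beta_0'$. Hence it contains all loops of a sufficiently small box. For each such loop, all the arcs $\beta$ allowed by the box contain a common subarc of diameter bounded below, taken away from $\beta_0'$. Also $|x-x^*|$ is bounded below. We conclude with (\ref{taub}). \qed

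\subsection{A Ward identity for the unmarked arc}

Fix a box of finite mass. We use test functions $G(\psi)=G_1(\beta)G_2(r)$, where $G_1$ is bounded and Lipschitz, $G_2$ is smooth, and the support of $G$ is at positive distance from the complement of $\mathcal U$. We also use bounded Lipschitz functions $\chi(\eta)$ that vanish unless $\eta\subset R$, for some compact $R\subset H$. We write $R^*$ for the union of $R$ and its mirror image in $\R$.

\begin{lemma}\label{Lward}
There is a bounded measurable real function $\alpha$ on $\mathcal U$ with the following property. Let $G$ and $\chi$ be as above. Let $u$ be holomorphic near $R^*$ in $\hat\C$, with $u(0)=0$ and $u(\bar\xi)=\overline{u(\xi)}$. Then the derivative $d\chi(u)$ of $\chi$ along $u$ exists almost everywhere, and
$$\int G\,d\chi(u)\,dM=u'(0)\int\alpha\,G\,\chi\,dM .$$
\end{lemma}

\noindent{\bf Proof.}
\emph{Schiffer variations.} Let $w\notin\gamma$, $\zeta=\varphi(w)$ and $\Phi_t(z)=z+tc/(z-w)$, with $t$ real and $c$ complex. The corresponding maps $\sigma_t$ are smooth in $t$. Their derivative at $t=0$ is meromorphic in $\HH$, with a single simple pole at $\zeta$ of residue $\kappa=c\varphi'(w)^2$. It is real on $\R$, zero at $0$ and bounded at $\infty$. Therefore
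\begin{equation}\label{schiffer}
\dot\sigma=\kappa u_\zeta+\bar\kappa u_{\bar\zeta},\qquad
u_\zeta(\xi)=\frac1{\xi-\zeta}+\frac1\zeta,\qquad u_\zeta'(0)=-\frac1{\zeta^2}.
\end{equation}

\emph{Differentiability.} Let $F$ be $G_1$ or $\chi$, and let $v$ be a finite sum of fields $c/(z-w)$. On the loops that avoid the poles, the flow of $v$ preserves null sets, and $F$ is Lipschitz along it. By the theorems of Lebesgue and Fubini, the derivative $D_vF$ exists almost everywhere. The flow of $v+v'$ differs by $O(t^2)$ from the composition of the two flows. Composition with a flow is locally continuous in $L^1(M)$, by (\ref{cov}) and local finiteness. It follows that $D_{v+v'}F=D_vF+D_{v'}F$ almost everywhere. Using a countable dense set of fields and the Lipschitz bound, we see that for almost every $y$ all the $D_vF(y)$ exist and are real-linear in $v$. We write $T_wF$ for the coefficient of $c$ in the real-linear function $c\mapsto D_{c/(z-w)}F$.

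By Runge's theorem, the span of the $u_\zeta$ is dense among the functions that are holomorphic near $\eta$ and its mirror image and vanish at $0$. Hence $d\chi(u)$ exists for all $u$ as in the statement. We extend it complex-linearly; it is bounded by $C\sup_{R^*}|u|$. By (\ref{schiffer}), $T_w\chi=\varphi'(w)^2d\chi(u_\zeta)$.

Write similarly $T_wG=\varphi'(w)^2\ell(\zeta)$. The quantity $T_wG_1$ is a bounded linear functional of the restriction of $1/(z-w)$ to $\beta$, and $\omega$ moves along $\dot\sigma$. So $\ell$ extends holomorphically to $\HH\setminus\Delta$. There, Koebe's theorem gives
\begin{equation}\label{ell}
|\ell(\zeta)|\le C\,\frac{\dist(\psi(\zeta),\beta)}{(\im\zeta)^2}+\frac C{|\zeta|(1+|\zeta|)} .
\end{equation}

\emph{Integration by parts.} Let $\theta$ be smooth with compact support in $\HH\setminus(R\cup\Delta)$, and put $\nu(z)=\theta(\varphi(z))\overline{\varphi'(z)}/\varphi'(z)$. For fixed $w$, the function $F=G\chi\nu(w)$ vanishes unless $|w|\le C$ and $\dist(w,\gamma)\ge1/C$. Since the box has finite mass, we may differentiate (\ref{cov}) under the integral. This gives
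\begin{equation}\label{ibp}
\int\big(T_wF-2\varphi'(w)^2\zeta^{-2}F\big)\,dM=0 .
\end{equation}
To compute $T_w\nu$, note that (\ref{schiffer}) yields $T_w\overline{\varphi(z)}=\varphi'(w)^2u_\zeta(\overline{\varphi(z)})$ and
\begin{align*}
T_w\varphi(z)&=\varphi'(w)^2u_\zeta(\varphi(z))-\frac{\varphi'(z)}{z-w}\\
&=\frac{\varphi'^2}\zeta-\frac32\varphi''+\Big(\frac{\varphi''^2}{4\varphi'}-\frac23\varphi'''\Big)(z-w)+O((z-w)^2),
\end{align*}
where the derivatives in the last line are taken at $w$. Therefore
\begin{align*}
\int(T_w\nu)(w)\,d^2w
&=\int\Big[\partial\theta\Big(\frac1\zeta-\frac{3\varphi''}{2\varphi'^2}\Big)
-\theta\Big(\frac{\varphi''^2}{4\varphi'^4}-\frac{2\varphi'''}{3\varphi'^3}\Big)
+\bar\partial\big(\theta\,u_\zeta(\bar\zeta)\big)\Big]d^2\zeta\\
&=\int\theta\,\Big(\frac1{\zeta^2}-\frac{13}6S\psi(\zeta)\Big)\,d^2\zeta ,
\end{align*}
where $S$ is the Schwarzian derivative. Now integrate (\ref{ibp}) over $w$, using $\nu(w)\varphi'(w)^2d^2w=\theta(\zeta)d^2\zeta$. As $\theta$ is arbitrary, we obtain
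\begin{equation}\label{AB}
\int G\,d\chi(u_\zeta)\,dM
=\int\chi\Big[\Big(\frac{13}6S\psi(\zeta)+\frac1{\zeta^2}\Big)G-\ell(\zeta)\Big]dM
\end{equation}
for all $\zeta\in\HH\setminus(R\cup\Delta)$.

\emph{Liouville's theorem.} The left-hand side of (\ref{AB}) is holomorphic off $R^*$ and real on $\R\setminus R$. The right-hand side is holomorphic on $\HH\setminus\Delta$, including on $R$. Since $R$ and $\Delta$ are disjoint, the two sides define a holomorphic function $B_\chi$ on $\HH$, which extends by reflection across $\R\setminus R$. We have $|S\psi|\le\frac32(\im\zeta)^{-2}$, because $\psi$ is univalent. With (\ref{ell}) and the maximum principle in $\Delta$, this gives
\begin{equation}\label{Bb}
|B_\chi(\zeta)|\le C\sup|\chi|\;(\im\zeta)^{-2}.
\end{equation}

Suppose that a function $B$ with such a bound is holomorphic near a closed disc of radius $\rho$ centred at a real point $x$. The maximum principle for $((\zeta-x)^2-\rho^2)^2B(\zeta)$ then bounds $B$ by $C'\rho^{-2}$ on the disc of radius $\rho/2$.

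Fix $\delta>0$ and let $E=\{x\in\R:\delta\le|x|\le1/\delta\}$. Every chord is at positive distance from $E$. So $\chi$ is a bounded pointwise limit of test functions $\chi_n$ whose sets $R_n$ avoid $E$. The $B_{\chi_n}$ are holomorphic across $E$, and locally uniformly bounded across its interior by the previous remark. By Vitali's theorem, $B_\chi$ is holomorphic there too. Thus $B_\chi$ is holomorphic on $\C\setminus\{0\}$. The same remark and (\ref{Bb}) give $|B_\chi(\zeta)|\le C|\zeta|^{-2}$. Hence $B_\chi(\zeta)=b\,\zeta^{-2}$ for a real constant $b$.

To identify $b$, take $\zeta=is$ and let $s\to0$. By (\ref{ell}), $s^2\ell(is)\to0$ boundedly. The functions $\frac{13}6s^2S\psi(is)-1$ of $\psi$ are uniformly bounded. Let $\alpha$ be the real part of a subsequential weak-$*$ limit, with respect to the marginal of $M$ on the box. It depends neither on $G$ nor on $\chi$, and $b=-\int\alpha G\chi\,dM$. This is the identity of the lemma for $u=u_\zeta$. The general case follows from Runge's theorem. \qed

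\medbreak
\noindent{\bf Proof of Proposition \ref{P2}.}
We first work in one box of finite mass. Let $f:H\cap\HH\to\HH$ be conformal, with $f(0)=0$ and $f(\xi)\sim\xi$ at $\infty$. Let $A$ be a union of at most two disjoint polygonal slits with rational vertices, away from $0$. Grow them one after the other by Loewner's equation, to get hulls $A_t$, $0\le t\le1$. Put
$$\Psi_t=f^{-1}\circ\Phi_{A_t}^{-1}\circ f,\qquad u_t=\dot\Psi_t\circ\Psi_t^{-1}.$$
Take $\chi$ such that $R$ meets the real line only in small neighbourhoods of $0$ and $\infty$, on which all the $\Psi_t$ are real. Then $\chi_t=\chi\circ\Psi_t^{-1}$, extended by zero, is again a test function. Lemma \ref{Lward} gives
$$\frac d{dt}\int G\chi_t\,dM=-u_t'(0)\int\alpha G\chi_t\,dM .$$
Integrate in $t$, and let $\chi$ increase to $1_{\eta\subset H}$. Let $p_t(\psi)$ be the conditional probability, in the box and given $\psi$, that $f(\eta)$ avoids $A_t$. Since $G$ is arbitrary, we get
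$$p_t=1-\alpha\int_0^tp_s\,d\log\Psi_s'(0).$$
Hence $p_1=\Phi_A'(0)^{\alpha(\psi)}$ for almost every $\psi$, simultaneously for all these $A$. Monotone limits extend the formula first to polygonal cross-cuts and then to all hulls. By the first result quoted from \cite{LSW}, the conditional law of $\eta$ in the box is $P(\,\cdot\mid\eta\subset H)$.

Countably many boxes cover the space. For almost every $\psi$, the conditional measure of $M$ given $\psi$ is therefore locally a finite multiple of $P$ on the set of chords that have $\omega$ on their right. This set is connected, by Alexander's trick. Whenever two sets $\{\eta\subset H\}$ meet, their intersection contains a third one, which has positive $P$-mass. So the multiple depends only on $\psi$. Fixing a typical value of $r$ gives the proposition. \qed

\subsection{Conclusion of the proof of Theorem \ref{T3}}

Write the Lebesgue decomposition $\mu=g\W+\mu_s$. Both parts satisfy conformal restriction, and so does $\min(g,n)\W$ for each $n$. The last measure is zero or non-trivial. Werner's theorem shows that $g$ is constant.

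Suppose that $\mu_s\ne0$. Apply Proposition \ref{P2} to $\mu_s$ and to $\W$, and call the resulting measures $m_s$ and $m_\W$. They are mutually singular: otherwise $(m_s\wedge m_\W)(d\beta)P_\beta(d\gamma)$ would be a non-zero measure dominated by both marked measures. Choose a Borel set $N$ of arcs with $m_\W(N)=0$ and $m_s(N^c)=0$. Then $\tau_\gamma(N)=0$ for $\W$-almost every $\gamma$. We can also fix an arc $\beta$ such that $\tau_\gamma(N^c)=0$ for $P_\beta$-almost every $\gamma$. Fix a corresponding map $\psi$.

Couple eight independent samples of $P$ and five independent Brownian excursions so that they have the same right boundary $\xi$. Let $U$ be the domain to the right of $\xi$. We work on the event that $\omega\in U$, which has positive probability. On this event, every compact subarc $\xi'\subset\HH$ of one of the eight curves satisfies $\tau_{\psi(\xi')}(N^c)=0$.

Let $X$ be one of the excursions and let $n\ge2$. Close up $X[1/n,n]$ by an independent Brownian bridge of exponential duration. On the event that the resulting loop stays in $\HH$, its law is absolutely continuous with respect to the Brownian loop measure. The same holds for its image under $\psi$, by conformal invariance \cite{LW}. So the outer boundary $\gamma$ of this image almost surely satisfies $\tau_\gamma(N)=0$.

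By Baire's theorem, some subarc $\xi'$ of $\xi$ lies in one of the countably many pieces $X[1/n,n]$. We may assume that it contains neither endpoint of the piece. Choose a closed Jordan domain $T\subset U\cup\xi'$ with $\omega$ in its interior and $\xi'$ on its boundary. With positive conditional probability, the bridge stays in $\HH\setminus T$. In that case $\psi(\xi')$ is a subarc of $\gamma$, with the same orientation. Hence $\tau_{\psi(\xi')}(N)=0$.

By Baire's theorem again, $\xi'$ has a subarc $\xi''$ that lies in one of the eight SLE curves. The orientations agree, since $U$ is on the right of both. Then $\tau_{\psi(\xi'')}$ vanishes on $N$ and on $N^c$, which is impossible. Therefore $\mu_s=0$. \qed

\section{Riemann surfaces and other central charges}\label{s5}

The gluing argument of \cite[Section 6.1]{W} applies to any conformal restriction measure $\mu$. On a Riemann surface $S$, there are countably many domains, each conformally equivalent to a planar one, such that every loop lies in one of them. Transport $\mu$ to each of these domains. Conformal restriction shows that the results agree on the overlaps and do not depend on the charts. This defines a family $(\mu_S)$ that is conformally invariant and consistent under restriction, and it is the only one with $\mu_\C=\mu$. Each $\mu_S$ is $\sigma$-finite if $\mu$ is.

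The measures of Theorems \ref{T1} and \ref{T2} thus give such families on all Riemann surfaces. By Theorem \ref{T3}, a family is a multiple of Werner's as soon as one $\mu_S$ is finite on one non-empty open set.

Finally, let $\W(\gamma,D^c)$ be the $\W$-mass of the loops that meet both $\gamma$ and the complement of $D$, with $\W$ normalized as in \cite{Wa}. A measure $\mu^c$ has the restriction covariance of central charge $c$ if the measures
$$\mu^c_D(d\gamma)=1_{\gamma\subset D}\,e^{\frac c2\W(\gamma,D^c)}\,\mu^c(d\gamma)$$
are sent to one another by conformal maps. See \cite{CW} for the relation with the formulation that uses the normalized Brownian loop measure.

\begin{corollary}\label{Cc}
For every $c\in\R$, there is a continuum of mutually singular, non-zero, $\sigma$-finite measures on smooth loops with the restriction covariance of central charge $c$.
\end{corollary}

\noindent{\bf Proof.}
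As observed in \cite[Remark 2.3]{KS}, the anomaly can be removed on smooth loops. Explicitly, the Loewner energy $I^L$ is finite on them, and Wang \cite[Theorem 4.1]{Wa} proved that $I^L(\gamma)+12\,\W(\gamma,D^c)$ is unchanged by conformal maps of $D$. It suffices to take $\mu^c=e^{cI^L/24}\mu$, where $\mu$ runs over the measures given by Theorem \ref{T1} for the circle. \qed

\end{document}
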